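\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Hn}{\mathcal{H}^{d-1}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dP}{\delta_{\mathcal P}}
\newcommand{\dV}{\delta_{\mathcal V}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}

\title[The sharp threshold for balls with density perimeter]{The sharp threshold for balls in a nonlocal isoperimetric problem with density perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

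\begin{abstract}
We minimize, at fixed volume in $\R^d$, the perimeter with density $|x|^p$ plus $\gamma$ times the Riesz energy with exponent $\alpha$. The centered ball was known to be the minimizer for $\gamma$ below an unspecified small constant. For $p>1$ we find an explicit value $\gamma_*$ above which it is favorable to open a cavity at the origin. We prove that the ball is the unique minimizer for all $\gamma\le\gamma_*$ in three regimes: $\alpha=d-2$ and $p\ge2$; $\alpha\le d-2$ and $p\ge3$; and $p+\alpha$ larger than an absolute constant. Some restriction is needed, since the statement fails in high dimensions when $\alpha<2$ and $p$ is close to $1$. For the Coulomb kernel and $p>3$, the minimizer just above the threshold is a spherical shell.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $d\ge2$, $\alpha\in(0,d)$, $p>0$ and $\gamma\ge0$. This paper is about the problem
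\begin{equation}\label{eq:nlip}
e(\gamma):=\inf\big\{\mathcal E_\gamma(\Omega):|\Omega|=1\big\},\qquad \mathcal E_\gamma:=\Per_p+\gamma\V,
\end{equation}
where
\[
\Per_p(\Omega):=\int_{\partial^*\Omega}|x|^p\dd\Hn,\qquad
\V(\Omega):=\int_\Omega\int_\Omega\frac{\mathrm{d}x\dd y}{|x-y|^\alpha}.
\]
Competitors have locally finite perimeter in $\R^d\setminus\{0\}$ and are identified up to null sets. The centered ball minimizes the first term \cite{ABCMP,BBMP} and maximizes the second. Alama, Bronsard, Topaloglu and Zuniga \cite{ABTZ} introduced \eqref{eq:nlip} and proved that bounded minimizers exist for every $\gamma$. They also showed \cite[Theorem 1.6]{ABTZ} that the centered ball is the only minimizer when $\gamma$ is small enough. Their proof uses compactness and gives no information on how small $\gamma$ must be. To our knowledge, no explicit range has been obtained since.

For $p=0$ the problem is Gamow's liquid drop model. There, minimality of balls for small $\gamma$ was proved in \cite{BC,FFMMM,Ju,KM}, and exact thresholds were found recently: by Chodosh and Gianocca \cite{CG} for $(d,\alpha)=(3,1)$, by Gao and Zhang \cite{GZ} for $d=3$ and $\alpha$ near $1$, and by Luo and Wei \cite{LW1} for $(d,\alpha)=(2,1)$. In these cases the ball loses to two distant balls. Models with an attractive potential are treated in \cite{GO,LW2}. None of these results covers a nonconstant density.

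When $p>1$ there is a different mechanism. A cavity of radius $\e$ at the origin has weighted perimeter of order $\e^{p+d-1}$, which is negligible compared with its volume, and it removes mass from the point where the potential is largest. To quantify this, let $B$ be the unit ball, $\omega_d=|B|$, and let $r_0=\omega_d^{-1/d}$ be the radius of the ball of volume one. Let $v(|x|)=\int_B|x-y|^{-\alpha}\dd y$ and set
\begin{gather}
N:=v(0)-v(1)=\frac{d\omega_d}{d-\alpha}\left(1-\frac{\Gamma(\frac d2)\Gamma(d-\alpha)}{\Gamma(\frac{d-\alpha}2)\Gamma(d-\frac\alpha2)}\right),\label{eq:N}\\
\gamma_*:=\frac{p+d-1}{2N}\,r_0^{\,p+\alpha-d-1}.\label{eq:gamma}
\end{gather}

\begin{theorem}[Sharp threshold for the ball]\label{thm:main}
There is an absolute constant $M$ with the following property. Let $d\ge2$, $\alpha\in(0,d)$ and $p>1$. If $\gamma>\gamma_*$, then $B_{r_0}$ is not a minimizer of \eqref{eq:nlip}, not even locally in $L^1$. If $0\le\gamma\le\gamma_*$, then $B_{r_0}$ is the unique minimizer in each of the following cases:
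\begin{enumerate}[label=\rm(\roman*)]
\item $\alpha=d-2$ and $p\ge2$;
\item $\alpha\le d-2$ and $p\ge3$;
\item $p+\alpha\ge M$.
\end{enumerate}
\end{theorem}

By (iii), the threshold equals $\gamma_*$ for every dimension and every Riesz exponent once $p\ge M$. It also equals $\gamma_*$ on the whole range $p>1$ once $\alpha\ge M$, in particular for the Coulomb kernel in high dimensions.

\begin{remark}[The physical case]
For $d=3$, $\alpha=1$ and $p\ge2$, the ball is a minimizer if and only if
\[
\gamma\le(p+2)\Big(\frac3{4\pi}\Big)^{p/3}.
\]
Minimizing $\mathcal E_1$ at volume $m$ corresponds to $\gamma=m^{(3-p)/3}$. Thus for $p=2$ the ball is optimal exactly when $m\le36/\pi^2$. For the scale invariant power $p=3$ it is optimal at every volume, because $15/(4\pi)>1$.
\end{remark}

It is natural to ask whether the threshold equals $\gamma_*$ for all $p>1$, $d$ and $\alpha$. It does not, and $p+\alpha$ cannot be replaced by $p+d$ in (iii).

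\begin{theorem}[Earlier loss of minimality]\label{thm:fail}
Let $0<\alpha<2$ and
\[
1<p<\frac{\alpha}{2(2^{\alpha/2}-1)}.
\]
For all sufficiently large $d$ there is $\gamma<\gamma_*$ for which $B_{r_0}$ is not a minimizer of \eqref{eq:nlip}.
\end{theorem}

This interval is nonempty, and its right endpoint tends to $1/\log2$ as $\alpha\to0$. Our last result shows that the cavity does appear in the minimizer.

\begin{theorem}[Spherical shells]\label{thm:shell}
Let $d\ge3$, $\alpha=d-2$ and $p>3$. There is $\gamma_1>\gamma_*$ such that, for $\gamma\in(\gamma_*,\gamma_1)$, the unique minimizer of \eqref{eq:nlip} is a centered spherical shell. Its inner radius is $r_0\e$, where $\e^2\sim\frac{d-2}d\big(\frac\gamma{\gamma_*}-1\big)$ as $\gamma\downarrow\gamma_*$.
\end{theorem}

We do not determine the threshold for $p\le1$, nor in the part of the bounded region $p+\alpha<M$ left out by (i) and (ii). In particular, the range $1<p<2$ remains open for $(d,\alpha)=(3,1)$. We have not computed $M$, and the value given by the proof is large.

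The proofs use no regularity theory. Case (ii) combines the classical radial calibration of $\Per_p$ with the positivity of the Riesz energy; see \cite{Ju,LW2} for related uses of this positivity. For $p<3$, or for $\alpha\ge d-1$, that argument breaks down. In case (i) we write the Coulomb energy as an average over planar sections. For each direction of slicing we first symmetrize, which leaves the corresponding part of the energy unchanged, and only then calibrate. The slicing identity is a case of the Blaschke--Petkantschin formula \cite{SW}; chord integrals also play a role in \cite{LW1}. In case (iii) we split the kernel by scales, using the representation of Fefferman and de la Llave \cite{FL}. We bound the short scales by the oscillation of the normal, the quantity studied in \cite{FJ,Ju}. For short-range kernels in a fixed dimension, a comparison with the perimeter deficit follows from the regularity theory of \cite{GMP}. We need constants with the right dependence on $d$, and obtain them from Steiner symmetrization and an anisotropic calibration.

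\subsection*{Structure of the paper}
Section~\ref{sec:cav} reformulates the problem and treats $\gamma>\gamma_*$. Cases (i) and (ii) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:coulomb}, and case (iii) in Section~\ref{sec:general}. Section~\ref{sec:other} contains the proofs of Theorems~\ref{thm:shell} and \ref{thm:fail}.

\subsection*{Notation}
We put
\[
q:=p+d-1,\qquad s:=d-\alpha,\qquad r:=|x|,\qquad \hat x:=x/r.
\]
Balls $B_R$ are centered at the origin, $\Per$ is the Euclidean perimeter, $\nu$ is the outer unit normal, and $\fint$ denotes an average. For a radial kernel $K$ we write $v_K=K*\chi_B$, viewed as a function of $r$, and $\V_K(f)=\iint K(x-y)f(x)f(y)\dd x\dd y$. We omit $K$ for the Riesz kernel and identify sets with their characteristic functions. The letters $c,C$ denote positive absolute constants. We refer to \cite{AFP,Maggi} for sets of finite perimeter. We use two facts from \cite{LL}: $\V(f)>0$ for nonzero $f\in L^1\cap L^\infty$, and balls maximize $\V$ at fixed volume.

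\section{Cavitation at the origin}\label{sec:cav}

From now on $p>1$. For $|E|=|B|$ set $f:=\chi_E-\chi_B$ and
\[
\dP(E):=\frac{\Per_p(E)-\Per_p(B)}q,\qquad \dV(E):=\frac{\V(B)-\V(E)}{2N}\ge0.
\]
By scaling,
\begin{equation}\label{eq:scale}
\mathcal E_\gamma(r_0E)-\mathcal E_\gamma(B_{r_0})=q\,r_0^q\Big(\dP(E)-\frac\gamma{\gamma_*}\dV(E)\Big).
\end{equation}
Since $\int f=0$, expanding the square gives
\begin{equation}\label{eq:expand}
\V_K(B)-\V_K(E)=-2\int\big(v_K-v_K(1)\big)f\dd x-\V_K(f).
\end{equation}
Suppose $E$ is bounded with finite perimeter, and $Y$ is a locally Lipschitz field with $Y=\hat x/q$ on $\partial B$. Then the divergence theorem gives
\begin{equation}\label{eq:cal}
\dP(E)=\int_{\partial^*E}\Big(\frac{r^p}q-Y\cdot\nu\Big)\dd\Hn+\int(\dive Y-1)f\dd x.
\end{equation}
Finally, for $x\in\overline B$ let $L_x(\omega)$ be the distance from $x$ to the point where the ray in direction $\omega$ leaves $\overline B$. In polar coordinates around $x$,
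\begin{equation}\label{eq:polar}
v(|x|)=\frac{d\omega_d}s\fint_{\Sd}L_x(\omega)^s\dd\omega.
\end{equation}
Taking $|x|=0$ and $|x|=1$ yields the value in \eqref{eq:N}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\gamma>\gamma_*$]
Let $S_\e:=B_R\setminus B_\e$ with $R^d=1+\e^d$. Since $q>d$,
\[
\dP(S_\e)=\frac{d\omega_d}q(R^q-1+\e^q)=|B_\e|(1+o(1))\qquad\text{as }\e\to0.
\]
For $E=S_\e$ we have $0\le\V(f)\le\V(B_\e)+\V(B_R\setminus B)\le2\V(B_\e)=o(\e^d)$. As $v$ is continuous, \eqref{eq:expand} gives $\dV(S_\e)=|B_\e|(1+o(1))$. Hence \eqref{eq:scale} is negative for all small $\e$.
\end{proof}

For the converse it is enough to consider bounded sets.

\begin{lemma}\label{lem:approx}
If $|E|=|B|$ and $\Per_p(E)<\infty$, there are bounded sets $E_k$ of finite perimeter with $|E_k|=|B|$, $E_k\to E$ in $L^1$ and $\limsup_k\Per_p(E_k)\le\Per_p(E)$.
\end{lemma}

\begin{proof}
Since $\dive\hat x\ge0$, the divergence theorem on $E\setminus B_R$ gives $\Hn(E\cap\partial B_R)\le\Hn(\partial^*E\setminus B_R)$ for a.e.\ $R$. For such $R$ we have $\Per_p(E\cap B_R)\le\Per_p(E)$. Take $(E\cap B_{R_k})\cup B_{1/k}$ with $R_k\to\infty$, and dilate by factors tending to $1$ to restore the volume.
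\end{proof}

Accordingly, we will prove
\begin{equation}\label{eq:goal}
\dP(E)-\dV(E)\ge\mathcal R(E)
\end{equation}
for bounded sets of finite perimeter with $|E|=|B|$. Here $\mathcal R(E)$ will be a fixed positive multiple of either $\V(f)$ or $\int_{E\setminus B}(1-1/r)\dd x$. Both are continuous under $L^1$ convergence of such sets and positive for $E\neq B$. By Lemma~\ref{lem:approx}, \eqref{eq:goal} extends to all competitors. Since $\dV\ge0$, \eqref{eq:scale} then shows that $B_{r_0}$ is the unique minimizer for every $\gamma\le\gamma_*$.

\section{Coulomb and less singular kernels}\label{sec:coulomb}

\subsection{Densities of at least cubic growth}

\begin{lemma}\label{lem:convex}
If $\alpha\le d-2$, then $v$ is a decreasing convex function of $r^2$.
\end{lemma}

\begin{proof}
The function $-\Delta v$ is a positive multiple of $\chi_B$ if $\alpha=d-2$, and of $|x|^{-\alpha-2}*\chi_B$ if $\alpha<d-2$. In both cases it is nonnegative and radially nonincreasing. Hence $-v'(r)/r=\frac1d\fint_{B_r}(-\Delta v)$ is positive and nonincreasing.
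\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm(ii)}]
Comparing slopes of chords in Lemma~\ref{lem:convex}, we get $|v(r)-v(1)|\le N|r^2-1|$ for all $r$. We use \eqref{eq:cal} with $Y=r^p\hat x/q$, whose divergence is $r^{p-1}$. Together with $p\ge3$ and \eqref{eq:expand}, this gives
\[
\dP(E)\ge\int_{E\triangle B}|r^{p-1}-1|\dd x\ge\int_{E\triangle B}|r^2-1|\dd x\ge\dV(E)+\frac{\V(f)}{2N},
\]
which is \eqref{eq:goal}.
\end{proof}

\subsection{The Coulomb kernel}

Let $d\ge3$, $\alpha=d-2$ and $\kappa:=d/(d-2)$, so that $2N=d\omega_d/\kappa$. Given a two-dimensional subspace $\Pi$, write $x=x'+y$ with $x'\in\Pi$ and $y\in\Pi^\perp$. We write $\fint_\Pi$ for the rotation invariant average over all such subspaces. For fixed $x$, the ratio $|y|/r$ has density $(d-2)u^{d-3}$ on $(0,1)$. Thus
\begin{equation}\label{eq:arch}
\fint_\Pi g(|y|)=(d-2)\,r^{2-d}\int_0^rg(u)u^{d-3}\dd u.
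\end{equation}

\begin{lemma}\label{lem:radon}
Let $g$ be bounded with compact support, and let $\mathcal A_g(y)=\int_\Pi g(x'+y)\dd x'$. Then
\[
\frac{\V(g)}{2N}=\frac\kappa{2\pi}\fint_\Pi\int_{\Pi^\perp}\mathcal A_g(y)^2\dd y.
\]
\end{lemma}

\begin{proof}
Let $G(z)=\int g(x)g(x+z)\dd x$. Then $\int_{\Pi^\perp}\mathcal A_g^2\dd y=\int_\Pi G\dd z$. In polar coordinates, the average of this over $\Pi$ is $\frac{2\pi}{d\omega_d}\int_{\R^d}G(z)|z|^{2-d}\dd z=\frac{2\pi}{d\omega_d}\V(g)$.
\end{proof}

Let $E^\Pi$ be obtained from $E$ by replacing each section $E\cap(y+\Pi)$ with the disk of the same area centered at $y$. We use the localized symmetrization inequality \cite{BCF}: $E^\Pi$ has finite perimeter, and $\Per(E^\Pi;\Pi+U)\le\Per(E;\Pi+U)$ for every Borel set $U\subset\Pi^\perp$. Consequently, for every Borel weight $w=w(y)\ge0$,
\begin{equation}\label{eq:schwarz}
\int_{\partial^*E^\Pi}w\dd\Hn\le\int_{\partial^*E}w\dd\Hn.
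\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm(i)}]
By (ii) we may assume $2\le p\le3$. Let
\[
w(y):=\frac{p+d-2}{d-2}|y|^p.
\]
Then $\fint_\Pi w=r^p$ by \eqref{eq:arch}, and $\dive(w\hat x)=qw/r$. By \eqref{eq:schwarz} and the divergence theorem,
\begin{equation}\label{eq:c1}
\frac{\Per_p(E)}q\ge\fint_\Pi\int_{E^\Pi}\frac wr\dd x,
\end{equation}
with equality for $E=B$. The integral of $|x'|^2$ over a centered disk of area $\mathcal A$ is $\mathcal A^2/2\pi$. So Lemma~\ref{lem:radon} gives
\begin{equation}\label{eq:c2}
\frac{\V(E)}{2N}=\kappa\fint_\Pi\int_{E^\Pi}|x'|^2\dd x.
\end{equation}
Let $g(y):=\kappa|y|^2-w(y)$ for $|y|\le1$ and $g(y):=0$ otherwise. By \eqref{eq:arch}, $\fint_\Pi g$ equals $r^2-r^p\ge0$ in $B$ and vanishes outside $B$. Since $g$ depends only on $y$,
\begin{equation}\label{eq:c3}
\fint_\Pi\int g\,(\chi_{E^\Pi}-\chi_B)\dd x=\int_B(r^2-r^p)f\dd x\le0.
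\end{equation}
From \eqref{eq:c1}--\eqref{eq:c3} and $|E^\Pi|=|B|$ we obtain
\[
\dP(E)-\dV(E)\ge\fint_\Pi\int W(\chi_{E^\Pi}-\chi_B)\dd x,\qquad W:=\frac wr+\kappa|x'|^2-\kappa+g.
\]

We claim that $W$ has the sign of $D:=|x'|^2-(1-|y|^2)_+$ and that $|W|\ge\frac\kappa3|D|$. If $|y|\le1$, then $D=r^2-1$ and
\[
W=(r^2-1)\Big(\kappa-\frac w{r(r+1)}\Big).
\]
Here $w\le\frac43\kappa|y|^2$ and $r(r+1)\ge2|y|^2$, which proves the claim in this case. If $|y|>1$, then $w\ge\kappa|y|^2$ and $|y|^2/r\ge(1+|x'|^2)^{-1/2}\ge1-|x'|^2/2$. Hence $W\ge\frac\kappa2|x'|^2=\frac\kappa2D$.

In each section, the integral of $|D|$ over $E^\Pi\triangle B$ is $\mathcal A_f(y)^2/2\pi$. Using Lemma~\ref{lem:radon} once more, we conclude that $\dP(E)-\dV(E)\ge\V(f)/(6N)$.
\end{proof}

\section{General Riesz kernels}\label{sec:general}

For a bounded set $F$ of finite perimeter define
\begin{equation}\label{eq:excess}
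\X(F):=\int_{\partial^*F}(1-\hat x\cdot\nu)\dd\Hn=\Per(F)-(d-1)\int_F\frac{\mathrm{d}x}r.
\end{equation}
We also set
\[
\Lambda:=1+\log\frac qp\in[1,1+\log q],\qquad
b(r):=\begin{cases}|\log r|&\text{if }p\ge3,\\ |1-1/r|&\text{if }p<3.\end{cases}
\]
We first bound $\dP$ from below by three terms. We then split the kernel so that the same three terms bound $\dV$ from above.

\subsection{A lower bound for the density perimeter}

\begin{lemma}\label{lem:per}
There are absolute constants $c_0,C_0,q_0>0$ such that, if $q\ge q_0$, there is $\rho\in[\frac34,1)$ with $1-\rho\le C_0\Lambda/q$ and the following property. Let $E$ be bounded with finite perimeter and $|E|=|B|$, and put $H:=B_\rho\setminus E$ and $F:=E\cup B_\rho$. Then
\[
\dP(E)\ge|H|+c_0\,p\int_{F\triangle B}b\dd x+\frac{c_0}q\X(F).
\]
\end{lemma}

\begin{proof}
Let $n:=(p-1)/2$ if $p\ge3$ and $n:=-1/100$ if $p<3$. For large $q$ we have $q/2\le d+n<q$, and $\theta:=(p-1-n)/q\ge p/(300q)$. The function
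\[
G(r):=\frac{r^{d+n}-\theta}{d+n}
\]
is increasing, with $G(0)<0$, $G(1)=1/q$ and $G'\ge r^{q-1}$ on $(0,1)$. Hence $G\le r^q/q$ on $[0,1]$. Define $\rho\in(0,1)$ by $G(\rho)=-\rho^q/(2q)$. Then $\theta\le\frac32\rho^{d+n}$, so $\log(1/\rho)\le C_0\Lambda/q$. In particular $\rho\ge\frac34$ for large $q$. Also $\rho^p\ge c$, because $\Lambda p/q=\Lambda e^{1-\Lambda}\le1$.

Let $Y=\phi(r)\hat x$, where $r^{d-1}\phi$ equals $-r^q/(2q)$ on $(0,\rho)$, $G$ on $(\rho,1)$, and $r^q/q$ on $(1,\infty)$. On these intervals $\dive Y$ equals $-r^{p-1}/2$, $r^n$ and $r^{p-1}$, respectively. Since $-r^p/(2q)\le\phi\le r^p/q$, we have
\[
\frac{r^p}q-\phi\tau\ge\frac{r^p}{4q}(1-\tau)\qquad\text{for }\tau\in[-1,1],
\]
as one checks at $\tau=\pm1$. The part of $\partial^*F$ on $\partial B_\rho$ has $\nu=\hat x$ and does not contribute to $\X(F)$. Thus \eqref{eq:cal} gives
\begin{equation}\label{eq:per1}
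\dP(E)\ge|H|+\frac12\int_Hr^{p-1}+\int_{B\setminus F}(1-r^n)+\int_{F\setminus B}(r^{p-1}-1)+\frac{\rho^p}{4q}\X(F).
\end{equation}
If $p\ge3$ we are done, since $1-r^n\ge n\rho^n|\log r|$ on $[\rho,1]$ and $r^{p-1}-1\ge(p-1)\log r$.

Let $p<3$. Then $1-r^n\ge-b/100$ on $(0,1)$ and $\rho^p/4\ge1/10$. For large $q$ we also have $q\le2(d-1)$. Choose $R$ with $|B_R|=|F|=|B|+|H|$, so that $R-1\le|H|/(d|B|)$. The isoperimetric inequality and \eqref{eq:excess} give
\[
\frac{\X(F)}{d-1}\ge\int_{B_R}\frac1r-\int_F\frac1r=\int_{F\triangle B}b-\int_{B_R\setminus B}b\ge\int_{F\triangle B}b-\frac{|H|^2}{d|B|}.
\]
Comparing $H$ with the centered ball of the same volume,
\[
\int_Hr^{p-1}\ge\frac dq|B|\Big(\frac{|H|}{|B|}\Big)^{q/d}\ge\frac{|H|^2}{2|B|}.
\]
The last term of \eqref{eq:per1} is at least $\frac{\X(F)}{20q}+\frac{\X(F)}{40(d-1)}$. Therefore
\[
\dP(E)\ge|H|+\Big(\frac1{40}-\frac1{100}\Big)\int_{F\triangle B}b+\frac{\X(F)}{20q}.\qedhere
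\]
\end{proof}

\subsection{Short-range interactions}

\begin{lemma}\label{lem:short}
Let $K\ge0$ be radial, integrable and supported in $B_{1/2}$. Let $F\supset B_{3/4}$ be a bounded set of finite perimeter. Then
\begin{multline*}
\V_K(B)-\V_K(F)+2v_K(1)\big(|F|-|B|\big)\\
\le\frac2{\sqrt d}\Big(\int K|z|\dd z\Big)\X(F)+3\Big(\int K\min\{1,d|z|^2\}\dd z\Big)\int_{F\triangle B}\Big|1-\frac1r\Big|\dd x.
\end{multline*}
\end{lemma}

\begin{proof}
Fix $\ell=2h\in(0,\frac12)$ and put $T_\ell(F):=\fint_{\Sd}|F\setminus(F+\ell e)|\dd e$. For $e\in\Sd$ write $x=y+te$ with $y\perp e$. Let $L(y)$ be the length of the section of $F$ over $y$. Let $F^e=\{|t|<L(y)/2\}$ be the Steiner symmetral and $\Sigma^e=\{|t|<h\}$.

\smallskip
\noindent\emph{Step 1: reduction to a slab.} For a.e.\ $y$ the section is a union of $k(y)$ separated intervals. Their endpoints lie in $\partial^*F$, with $\nu\cdot e<0$ at left endpoints and $\nu\cdot e>0$ at right endpoints \cite[Section 3.11]{AFP}. Hence
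\[
|F\setminus(F+\ell e)|\le\int\min\{L,\ell k\}\dd y\le|F^e\cap\Sigma^e|+\ell\int(k-1)_+\dd y,
\]
with equality for $B$. Each of the $k-1$ gaps has an endpoint at which $(\nu\cdot e)(x\cdot e)<0$. By the area formula,
\[
\int(k-1)_+\dd y\le\frac12\int_{\partial^*F}\big(|\nu\cdot e|-(\nu\cdot e)\operatorname{sgn}(x\cdot e)\big)\dd\Hn.
\]
With $\mu:=\fint|\nu\cdot e|\dd e\le d^{-1/2}$, we have $\fint e\operatorname{sgn}(x\cdot e)\dd e=\mu\hat x$. Therefore
\begin{equation}\label{eq:s1}
T_\ell(F)-T_\ell(B)\le\fint_{\Sd}\big(|F^e\cap\Sigma^e|-|B\cap\Sigma^e|\big)\dd e+\frac h{\sqrt d}\X(F).
\end{equation}

\noindent\emph{Step 2: a calibration.} Let $\varrho(t)=\sqrt{1-t^2}$. For $|t|\le h$ define
\[
\sigma(t):=\frac{1-(\varrho(h)/\varrho(t))^{d-1}}{d-1},\qquad \xi_1:=\sigma\varrho,\qquad \xi_2(t):=\int_0^t\big(1-(d-2)\sigma\big).
\]
Extend these functions continuously by constants for $|t|>h$, so that $\sigma=\xi_1=0$ there. Then $0\le\sigma\le\min\{\frac1{d-1},h^2\}$ and $0\le\xi_2'\le1$. Differentiation gives $\xi_1'=-(t/\varrho)\xi_2'$ for $|t|<h$. For a unit vector $\nu$ with component $\nu'$ orthogonal to $e$, set
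\[
\psi_e(\nu):=\max_{t\ge0}\big(\xi_1(t)|\nu'|+\xi_2(t)|\nu\cdot e|\big).
\]
The expression in parentheses is nondecreasing for $t<|\nu\cdot e|$ and nonincreasing afterwards. So the maximum is attained at $t=|\nu\cdot e|$. The average $\bar\psi_\ell:=\fint\psi_e(\nu)\dd e$ does not depend on $\nu$, and
\begin{equation}\label{eq:s2}
\bar\psi_\ell\le\min\Big\{\frac1{d-1},h^2\Big\}+h\mu\le(1+\sqrt2)\frac h{\sqrt d}.
\end{equation}
Let $\zeta(y)=y/\max\{|y|,\frac12\}$ and $\xi^e(x)=\xi_1(t)\zeta(y)+\xi_2(t)e$. We claim that
\begin{equation}\label{eq:s3}
\fint_{\Sd}\int_{F^e}\dive\xi^e\dd x\dd e\le\bar\psi_\ell\,\Per(F),
\end{equation}
with equality for $B$. The equality holds because $\xi^e\cdot\nu=\psi_e(\nu)$ on $\partial B$.

To prove the inequality, first take any polyhedron $F$ and a direction $e$ not parallel to a face. Then $L$ is Lipschitz and $|\nabla L|\le\sum|\nu'|/|\nu\cdot e|$, where the sum runs over the boundary points above $y$. There are at least two of them where $L>0$. Integrating in $t$ and then by parts in $y$,
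\[
\int_{F^e}\dive\xi^e=\int\Big(2\xi_2(\tfrac L2)-\xi_1(\tfrac L2)\,\zeta\cdot\nabla L\Big)\dd y\le\int\sum\frac{\psi_e(\nu)}{|\nu\cdot e|}\dd y=\int_{\partial F}\psi_e(\nu)\dd\Hn.
\]
Averaging gives \eqref{eq:s3} for polyhedra. The general case follows by approximating $F$ in $L^1$ and in perimeter, since $\dive\xi^e$ is bounded and Steiner symmetrization is an $L^1$ contraction.

\smallskip
\noindent\emph{Step 3: the error term.} Outside $\Sigma^e$ we have $\dive\xi^e=0$. On $(F^e\triangle B)\cap\Sigma^e$ we have $r\ge\frac34$ and $|t|\le\frac14$, so $|y|^2\ge\frac12$ and $r^2\le\frac98|y|^2$. On this set,
\[
\dive\xi^e=1+(d-2)\sigma\Big(\frac\varrho{|y|}-1\Big),\qquad
\Big|\frac\varrho{|y|}-1\Big|=\frac{|r^2-1|}{|y|(|y|+\varrho)}\le3\Big|1-\frac1r\Big|,
\]
and $(d-2)\sigma\le\min\{1,d\ell^2\}$. Since $1-1/r$ is increasing,
\[
\int_{F^e\triangle B}\Big|1-\frac1r\Big|=\int\Big(1-\frac1r\Big)(\chi_{F^e}-\chi_B)\le\int\Big(1-\frac1r\Big)(\chi_F-\chi_B)=\int_{F\triangle B}\Big|1-\frac1r\Big|.
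\]
By \eqref{eq:excess} we also have $\Per(F)-\Per(B)\le\X(F)+(d-1)(|F|-|B|)$. Combining these facts with \eqref{eq:s1}--\eqref{eq:s3} gives
\[
T_\ell(F)-T_\ell(B)-(d-1)\bar\psi_\ell\big(|F|-|B|\big)\le\frac{2\ell}{\sqrt d}\X(F)+3\min\{1,d\ell^2\}\int_{F\triangle B}\Big|1-\frac1r\Big|.
\]

Now $\V_K(F)=\int K(z)\big(|F|-T_{|z|}(F)\big)\dd z$. Integrating the last inequality against $K$ proves the lemma with $2v_K(1)$ replaced by some number $\lambda$ independent of $F$. To identify $\lambda$, take $F=B_R$ and let $R\to1$ from both sides. The right side is $O((R-1)^2)$, whereas the left side is $(\lambda-2v_K(1))(|B_R|-|B|)+o(|R-1|)$. Hence $\lambda=2v_K(1)$.
\end{proof}

\subsection{Splitting the kernel}

Let $\omega$ be uniformly distributed on $\Sd$. Its first coordinate has even moments bounded by those of a centered Gaussian of variance $1/d$. Hence, for $u\ge0$,
\begin{equation}\label{eq:gauss}
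\mathbb E\,e^{u\omega_1}\le e^{u^2/2d},\qquad \mathbb P(\omega_1<-u)\le e^{-du^2/2}.
\end{equation}
The same bounds hold for a point uniformly distributed in $B$.

\begin{lemma}\label{lem:split}
There is an absolute constant $M\ge q_0+1$ with the following property. Suppose that $p+\alpha\ge M$ and that {\rm(ii)} of Theorem~\ref{thm:main} does not hold. Then $|z|^{-\alpha}=K_0+K_1$ with nonnegative, radially nonincreasing kernels such that $K_0$ is supported in $B_{1/2}$, $K_1$ is positive semidefinite, and
\begin{gather}
|v_{K_1}(r)-v_{K_1}(1)|\le\frac{c_0}4Np\,b(r)\qquad\text{for }r\ge\rho,\label{eq:long}\\
\frac1{\sqrt d}\int K_0|z|\dd z\le\frac{c_0N}q,\qquad\int K_0\min\{1,d|z|^2\}\dd z\le\frac{c_0N}8.\label{eq:small}
\end{gather}
\end{lemma}

\begin{proof}
Note that $q\ge M-1$, so Lemma~\ref{lem:per} applies. We choose absolute constants $s_0\ge2$, $A\ge1$ and $M\ge s_0+3$, in this order.

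\smallskip
\noindent\emph{Case 1: $s>s_0$.} Since (ii) fails, $p<3$, and so $\alpha\ge s_0$. We take $K_0=0$. For $|x|=\frac12$ put $m(u)=\fint L_x(\omega)^u\dd\omega$. By \eqref{eq:polar}, $v(\frac12)=m(s)v(0)$, and $m(d)=1$. In suitable coordinates,
\[
L_x(\omega)=\sqrt{\tfrac34+\tfrac14\omega_1^2}-\tfrac12\omega_1\le\tfrac{\sqrt3}2e^{2|\omega_1|}.
\]
So \eqref{eq:gauss} gives $m(u)\le2e^{-u/8+2u^2/d}\le2e^{-u/16}$ for $0\le u\le d/32$. If $s>d/32$, H\"older's inequality between the exponents $d/32$ and $d$ gives $m(s)\le2e^{-\alpha/512}$. In either case
\[
v(\tfrac12)\le2e^{-s_0/512}v(0).
\]
By Lemma~\ref{lem:convex}, $|v(r)-v(1)|\le\frac43v(\frac12)|r^2-1|$ for $r\ge\frac12$. For $r\ge1$ we also have $|v(r)-v(1)|\le v(\frac12)$. Hence $|v(r)-v(1)|\le Cv(\frac12)b(r)$ for $r\ge\frac34$. As $N\ge v(0)-v(\frac12)$, \eqref{eq:long} holds once $s_0$ is large enough. We now fix $s_0$.

\smallskip
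\noindent\emph{Case 2: $s\le s_0$.} Let $\varphi_a=\chi_{B_a}/|B_a|$ and $\Phi_a=\varphi_a*\varphi_a$. The kernel $\Phi_a$ is a positive semidefinite, radially nonincreasing probability density supported in $\overline B_{2a}$. By scaling,
\[
|z|^{-\alpha}=c_{d,\alpha}\int_0^\infty\Phi_a(z)\,a^{s-1}\dd a
\]
for some $c_{d,\alpha}>0$. Each $v_a:=\Phi_a*\chi_B$ is nonincreasing in $r$. For $a\le\frac12$ we have $v_a(0)=1$ and $v_a(1)\le\frac12$. Therefore $N\ge c_{d,\alpha}2^{-s-1}/s$, that is,
\begin{equation}\label{eq:cN}
c_{d,\alpha}\le CsN.
\end{equation}
Let $K_0$ and $K_1$ be the parts of the integral over $a<a_0$ and $a>a_0$, where
\[
a_0:=\frac{A\sqrt{d\Lambda}}q.
\]
Below, $C$ does not depend on $A$.

\smallskip
\emph{The short scales.} We have $a_0\le A\sqrt{\Lambda/q}\le q^{-1/4}<\frac14$ for large $q$. Hence $K_0$ is supported in $B_{1/2}$, and $sa^s\le1/\log(1/a_0)\le4/\log q$ for $a\le a_0$. By \eqref{eq:cN} and $\sqrt d\,a_0\le A\sqrt\Lambda$,
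\begin{gather*}
\frac1{N\sqrt d}\int K_0|z|\le\frac{Ca_0}{\sqrt d\log q}=\frac{CA\sqrt\Lambda}{q\log q},\\
\frac1N\int K_0\min\{1,d|z|^2\}\le\frac C{\log q}\int_0^{a_0}\min\{1,da^2\}\frac{\mathrm{d}a}a\le C\,\frac{1+\log(A\sqrt\Lambda)}{\log q}.
\end{gather*}
Since $\Lambda\le1+\log q$, these bounds give \eqref{eq:small} for any fixed $A$ once $M$ is large.

\smallskip
\emph{The long scales.} Let $\omega$ and $\eta$ be independent and uniform on $\Sd$ and in $B$, respectively. Put $Z=a(\omega+\eta)$ and $Q_a=\mathbb P(|x+Z|<1)$. Differentiating one factor of $\Phi_a$ gives $\nabla v_a(x)=\frac da\mathbb E\big[\omega\,\chi_B(x+Z)\big]$. Thus
\begin{equation}\label{eq:grad}
|v_a'(r)|\le\min\Big\{\frac{\sqrt{dQ_a}}a,\frac{dQ_a}a\Big\},\qquad Q_a\le a^{-d},\qquad Q_a=0\ \text{ for }r\ge1+2a.
\end{equation}
We claim that, if $A$ and then $M$ are large,
\begin{equation}\label{eq:Q}
Q_a\le C(p/q)^2\qquad\text{for }a_0\le a\le2\text{ and }r\ge\rho.
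\end{equation}
If $d\le q/2$, then $p\ge q/2$ and there is nothing to prove. Otherwise $a^2\ge A^2\Lambda/(2q)\ge4(1-\rho^2)$ for large $A$. Conditioning on $\omega$ shows that $\mathbb P(|Z|^2<a^2/2)\le2^{-d/2}$. If $|Z|^2\ge a^2/2$ and $|x+Z|<1$, then $r<5$ and
\[
-2r\,Z\cdot\hat x>r^2-1+\frac{a^2}2\ge\frac{a^2}4.
\]
So one of $\omega\cdot\hat x$ and $\eta\cdot\hat x$ is less than $-a/80$. By \eqref{eq:gauss} and $da^2\ge A^2\Lambda/4$,
\[
Q_a\le2^{-q/4}+2e^{-cA^2\Lambda}\le Ce^{-2\Lambda},
\]
which proves \eqref{eq:Q}.

Let $j=1$ if $p\ge3$ and $j=2$ if $p<3$, so that $b(r)=|\int_1^ru^{-j}\dd u|$. Note that $\alpha\ge j-1$. Fix $r\ge\rho$. We estimate $r^j|v_{K_1}'(r)|/N$ using \eqref{eq:cN}--\eqref{eq:Q}. The scales $a\le2$ contribute only if $r<5$, and then by at most
\[
C\,\frac pq\sqrt d\int_{a_0}^2\frac{\mathrm{d}a}{a^2}\le\frac{Cp}A.
\]
The scales $a\ge2$ contribute only for $a\ge a_1:=\max\{2,\frac{r-1}2\}\ge r/3$, and by at most
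\[
Cd\,r^j\int_{a_1}^\infty a^{-\alpha-2}\dd a\le Cd\,a_1^{j-1-\alpha}\le C(\alpha+s_0)2^{-\alpha}.
\]
Fix $A$ so large that the first contribution is at most $c_0p/8$. The second is bounded, and tends to $0$ as $\alpha\to\infty$. So it is at most $c_0p/8$ when $p+\alpha\ge M$ and $M$ is large. Integrating from $1$ to $r$ gives \eqref{eq:long}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm(iii)}]
We may assume that (ii) does not hold. Take $H$ and $F$ from Lemma~\ref{lem:per}, and $K_0$ and $K_1$ from Lemma~\ref{lem:split}. Note that $E\triangle B$ is the disjoint union of $H$ and $F\triangle B$. By \eqref{eq:expand}, \eqref{eq:long} and the monotonicity of $v_{K_1}$,
\[
\V_{K_1}(B)-\V_{K_1}(E)\le2\big(v_{K_1}(0)-v_{K_1}(1)\big)|H|+\frac{c_0Np}2\int_{F\triangle B}b.
\]
Since $K_0$ is supported in $B$, we have
\[
\V_{K_0}(F)-\V_{K_0}(E)\le2\|K_0\|_{L^1}|H|=2v_{K_0}(0)|H|.
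\]
Moreover $|F|-|B|=|H|$, and $|1-1/r|\le\frac43b$ for $r\ge\frac34$. So Lemma~\ref{lem:short} and \eqref{eq:small} give
\[
\V_{K_0}(B)-\V_{K_0}(E)\le2\big(v_{K_0}(0)-v_{K_0}(1)\big)|H|+\frac{2c_0N}q\X(F)+\frac{c_0N}2\int_{F\triangle B}b.
\]
When we add the bounds for $K_0$ and $K_1$, the coefficients of $|H|$ sum to exactly $2N$. Hence
\[
\dV(E)\le|H|+\frac{c_0p}2\int_{F\triangle B}b+\frac{c_0}q\X(F).
\]
Lemma~\ref{lem:per} now yields $\dP(E)-\dV(E)\ge\frac{c_0}2\int_{E\setminus B}(1-1/r)\dd x$, which is \eqref{eq:goal}.
\end{proof}

\section{Shells and cylinders}\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
Let $S_\e=B_R\setminus B_\e$ with $R^d=1+\e^d$, and recall that $\kappa=d/(d-2)$. The Coulomb potential of $S_\e$ is a constant minus $Nu(r)$, where $u=0$ on $[0,\e]$ and
\[
u'(r)=2r^{1-d}\big(\min\{r,R\}^d-\e^d\big)\qquad\text{for }r>\e.
\]
In particular $u(R)=1-\kappa\e^2+O(\e^d)$. Since $p>3$,
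\[
\beta(\e):=\frac{R^{p-1}+\e^{p-1}}{u(R)}=1+\kappa\e^2+o(\e^2).
\]
As $\beta$ is continuous, it suffices to show that for small $\e$ the shell $S_\e$ is the unique minimizer of $\mathcal F:=\Per_p/q+\beta\V/(2N)$ at volume $|B|$, where $\beta=\beta(\e)$.

Let $W=\beta u-\e^{p-1}$ and $U=W-r^{p-1}$. Then $U(\e)<0=U(R)$. For $r\ge R$ and small $\e$ we have $U'=2\beta r^{1-d}-(p-1)r^{p-2}<0$. On $(\e,R)$,
\[
U'=r^{p-2}\Big(2\beta r^{3-p}\big(1-(\e/r)^d\big)-(p-1)\Big).
\]
The function $r^{3-p}(1-(\e/r)^d)$ first increases and then decreases. So $U$ decreases, increases and decreases again, and it changes sign exactly once in $(\e,R)$, from negative to positive. As $\e\to0$,
\[
\int_\e^RUr^{d-1}\dd r\to\int_0^1(r^2-r^{p-1})r^{d-1}\dd r>0.
\]
Hence, for small $\e$, there is a first $r_1\in(\e,R)$ with $\int_\e^{r_1}Ur^{d-1}\dd r=2\e^q/q$, and $U\ge0$ on $[r_1,R]$.

Define the locally Lipschitz field $Y=\phi(r)\hat x$ by
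\[
r^{d-1}\phi(r)=\begin{cases}-r^q/q,&r\le\e,\\ -\e^q/q+\int_\e^rW(t)t^{d-1}\dd t,&\e\le r\le r_1,\\ r^q/q,&r\ge r_1.\end{cases}
\]
We have $\phi\le r^p/q$ by the choice of $r_1$. We have $\phi\ge-r^p/q$ because $W\ge-r^{p-1}$ for $r\ge\e$. Moreover $Y=r^p\nu/q$ on $\partial S_\e$. Finally, $\dive Y-W$ is nonpositive in $S_\e$ and nonnegative outside it.

Let $E$ be bounded with finite perimeter and $|E|=|B|$, and put $g=\chi_E-\chi_{S_\e}$. As in \eqref{eq:expand} and \eqref{eq:cal},
\[
\mathcal F(E)-\mathcal F(S_\e)\ge\int(\dive Y-W)g\dd x+\frac\beta{2N}\V(g)\ge\frac\beta{2N}\V(g).
\]
Lemma~\ref{lem:approx} extends this to all competitors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Fix $h>0$, and let $Z_d=B_R^{d-1}\times(-h,h)$ be the cylinder with $|Z_d|=|B|$. Since $\omega_d/\omega_{d-1}\sim\sqrt{2\pi/d}$, we have $R\to1$ as $d\to\infty$. Let $t,t'$ be independent and uniform in $(-h,h)$. The lateral boundary of $Z_d$ contributes $\frac{d-1}R|B|\,\mathbb E(R^2+t^2)^{p/2}$ to $\Per_p$. The two ends contribute at most $|B|(R^2+h^2)^{p/2}/h$. Hence
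\[
\frac{\dP(Z_d)}{|B|}\to\mathbb E(1+t^2)^{p/2}-1.
\]

For independent uniform points $\eta,\eta'$ in the unit ball of $\R^k$, we have $|\eta-\eta'|^2\to2$ in probability as $k\to\infty$. Rearrangement gives $\mathbb E|\eta-\eta'|^{-2\alpha}\le k/(k-2\alpha)$, so the variables $|\eta-\eta'|^{-\alpha}$ are uniformly integrable. The same holds with $\eta'$ replaced by a unit vector. Consequently
\[
\frac{\V(B)}{|B|^2}\to2^{-\alpha/2},\qquad\frac N{|B|}\to1-2^{-\alpha/2},\qquad\frac{\V(Z_d)}{|B|^2}\to\mathbb E\big(2+(t-t')^2\big)^{-\alpha/2}.
\]
Using $\mathbb Et^2=h^2/3$ and $\mathbb E(t-t')^2=2h^2/3$, we find
\[
\lim_{d\to\infty}\frac{\dP(Z_d)-\dV(Z_d)}{|B|}=\frac{h^2}6\Big(p-\frac\alpha{2(2^{\alpha/2}-1)}\Big)+O(h^4).
\]
This is negative for small $h$. By \eqref{eq:scale}, for large $d$ the cylinder $r_0Z_d$ has less energy than the ball at $\gamma=\gamma_*$, and therefore also for slightly smaller $\gamma$.
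\end{proof}

\end{document}
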